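# Sharp path regularity and truncation rates for quadratic BSDEs with measurable terminal data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Imkeller and dos Reis proved Zhang's path regularity estimate for quadratic BSDEs with a Lipschitz terminal function. We remove every regularity assumption on the terminal function. For each bounded Borel function we find the exact order of the path regularity functional, up to a term of the order of the mesh, on uniform and on graded partitions. This order does not depend on the driver. In particular, we obtain a necessary and sufficient condition for Zhang's estimate. We also determine the optimal rates for the truncation of the driver, for Lipschitz and for Hölder terminal functions. The diffusion coefficient is elliptic and Lipschitz, and may be unbounded.

## 1. Introduction

### Setting

Let $W$ be a $d$-dimensional Brownian motion with augmented filtration $(\mathcal F_t)$, and write $E_t=E[\,\cdot\,|\mathcal F_t]$. Consider
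$$
X_t=x_0+\int_0^t b(s,X_s)ds+\int_0^t\sigma(s,X_s)dW_s\in\mathbb R^m,
$$
$$
Y_t=\xi+\int_t^T f(s,X_s,Y_s,Z_s)ds-\int_t^TZ_sdW_s\in\mathbb R,\qquad \xi=g(X_T).
$$
All data are Borel. Throughout we assume the following, with a constant $K\ge1$.

**(H1)** The functions $b,\sigma$ are $K$-Lipschitz in $x$, and $|b(t,0)|+|\sigma(t,0)|\le K$. For all row vectors $v$,
$$|v\sigma(t,x)|\ge |v|/K,\qquad |\sigma(t,x)-\sigma(s,x)|\le K(1+|x|)|t-s|^{1/2}.$$

**(H2)** The driver satisfies $|f(t,x,y,z)|\le K(1+|y|+|z|^2)$ and
$$
\begin{aligned}
|f(t,x,y,z)-f(t,x,y',z')|&\le K|y-y'|+K(1+|z|+|z'|)|z-z'|,\\
|f(t,x,y,z)-f(t,x',y,z)|&\le K(1+|y|+|z|^2)|x-x'|.
\end{aligned}
$$

**(H3)** $|g|\le K$.

These are the hypotheses of [IR, Theorem 5.6], without Lipschitz continuity of $g$ and without differentiability of $b,\sigma$. The time regularity of $\sigma$ is not listed in [IR], whose proof treats $\sigma$ as independent of $t$. Some such condition is needed: if $b=f=0$ and $\sigma=\sigma(t)$, then $Z$ is a martingale multiplied by $\sigma(t)$.

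For a partition $\pi=\{0=t_0<\dots<t_N=T\}$, put $h_i=t_{i+1}-t_i$, $h=\max_i h_i$, and
$$
\bar Z_i=\frac1{h_i}E_{t_i}\!\int_{t_i}^{t_{i+1}}\!Z_sds,\qquad
\mathcal R(\pi)=\sum_i\int_{t_i}^{t_{i+1}}|Z_s-\bar Z_i|^2ds,\qquad
\mathcal E(\pi)=E\mathcal R(\pi).
$$
For $0<\theta\le1$, let $\pi_N^\theta$ be the partition $t_i=T-T(1-i/N)^{1/\theta}$. It is uniform when $\theta=1$. Finally, put
$$
V_t=E_t|\xi-E_t\xi|^2,\qquad \omega_p(u)=\|\xi-E_{T-u}\xi\|_{2p}^2,\qquad \omega=\omega_1 .
$$

### Previous results

*Quadratic drivers, Lipschitz $g$.* Zhang's estimate $\mathcal E(\pi)\le Ch$ [Z] was extended to quadratic drivers in [IR]. Degenerate $\sigma$ is treated in [CR], and rough drifts with additive noise in [ILM]. Truncating the driver at level $n$ causes an error $O(n^{-k})$ for every $k$ [IR, Theorem 6.2].

*Lipschitz drivers, irregular $g$.* For smooth elliptic coefficients, Gobet and Makhlouf [GM] showed that $\omega(u)=O(u^\alpha)$ implies $\mathcal E(\pi_N^1)=O(N^{-\alpha})$, and $\mathcal E(\pi_N^\theta)=O(1/N)$ for $\theta<\alpha$. Geiss, Geiss and Gobet [GGG] gave $L^p$ versions and characterised this smoothness through increments of $Y$ and $Z$. The theory for $f=0$ goes back to [GG, GH].

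*Quadratic drivers, irregular $g$.* Richou [R1] treats deterministic $\sigma$ and obtains at best $N^{-\alpha+\varepsilon}$ for $\alpha$-Hölder $g$. Turkedjiev [T] treats $\alpha$-Hölder $g$ with bounded $C^2$ elliptic coefficients. On $\pi_N^\theta$ with $\theta<\alpha$, he obtains $1/N$ if $3\alpha+\theta\ge1$, and $N^{-2\alpha}$ otherwise. Both results bound the squared error of a scheme. Geiss and Ylinen [GY] estimate the $L^p$-variation of $Y$ by decoupling. The case of unbounded state-dependent $\sigma$ with non-Lipschitz $g$ is left open in the introductions of [T] and [CR].

### New results

Constants $c,C>0$ depend only on $K,T,m,d,|x_0|$, and on $p,\theta$ where these occur. We write $A\asymp B$ for $cB\le A\le CB$.

**Theorem 1 (sharp path regularity).** Assume (H1)–(H3), and let $1\le p<\infty$.

1. For every partition,
$$\|\mathcal R(\pi)\|_p+\max_i\Big\|\sup_{t_i\le t\le t_{i+1}}|Y_t-Y_{t_i}|^2\Big\|_p\le C\big(h+\omega_p(h)\big).$$
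2. For every uniform partition,
$$h+\mathcal E(\pi)\asymp h+\omega(h).$$
3. For $0<\theta<1$ and $N\ge2$,
$$1+N\,\mathcal E(\pi_N^\theta)\asymp 1+\int_{TN^{-1/\theta}}^T\frac{\omega(u)}{u^{1+\theta}}\,du .$$
The upper bound also holds with $\|\mathcal R\|_p$ and $\omega_p$ in place of $\mathcal E$ and $\omega$.

Since $\omega$ is nondecreasing, the following consequences hold for every driver satisfying (H2).

- **Zhang's estimate $\mathcal E(\pi)\le Ch$ holds for all partitions if and only if $\omega(u)=O(u)$.** Lipschitz functions satisfy this condition, so [IR, Theorem 5.6] is a special case.
- For $X=W$, the chaos decomposition $\xi=\sum_k\xi_k$ gives $\omega(u)=\sum_k\|\xi_k\|_2^2(1-(1-u/T)^k)$. The condition then says exactly that $\xi\in\mathbb D^{1,2}$.
- For $\theta<1$, we have $\mathcal E(\pi_N^\theta)=O(1/N)$ if and only if $\int_0^T\omega(u)u^{-1-\theta}du<\infty$. Thus the rate $1/N$ is attained whenever $\omega(u)=O(u^\alpha)$ for some $\alpha>0$. This includes every Hölder exponent.
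- For $X=W$ in dimension one and $g=1_{(0,\infty)}$, we have $\omega(u)=\frac1{2\pi}\arccos(1-u/T)\asymp\sqrt u$. As $N\to\infty$, $\mathcal E(\pi_N^\theta)$ has exact order $N^{-1/(2\theta)}$ for $\theta>1/2$ and $N^{-1}\log N$ for $\theta=1/2$. It is $O(1/N)$ for $\theta<1/2$.

**Theorem 2 (gradient bound).** Under (H1)–(H3), $dt\otimes d\mathbb P$-almost everywhere,
$$|Z_t|\le C\Big(\sqrt{V_t/(T-t)}+1+|X_t|\Big).$$

For Lipschitz $g$ this recovers the bound $|Z_t|\le C(1+|X_t|)$ of [R2]. A conditional-variance bound appears in [T] for drivers with Lipschitz constant $O((T-t)^{-1/2+\varepsilon})$. Quadratic drivers with discontinuous $g$ correspond to the excluded value $\varepsilon=0$.

For the truncation, let $\varphi_n:\mathbb R^d\to\mathbb R^d$ be 1-Lipschitz, with $\varphi_n(z)=z$ for $|z|\le n$ and $|\varphi_n|\le 2\sqrt d\,n$. This covers the truncation of [IR]. Let $(Y^n,Z^n)$ solve the BSDE with driver $f(t,x,y,\varphi_n(z))$, and put
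$$\mathrm{Err}_p(n)=\Big\|\sup_t|Y^n_t-Y_t|+\Big(\int_0^T|Z^n_t-Z_t|^2dt\Big)^{1/2}\Big\|_p .$$

**Theorem 3 (sharp truncation rates).** Assume (H1)–(H3). The following hold for $n\ge2$, with constants that may also depend on the stated regularity of $g$.

1. If $g$ is Lipschitz, then $\mathrm{Err}_p(n)\le Ce^{-c(\log n)^2}$.
2. If $g$ is $\alpha$-Hölder with $0<\alpha<1$, then $\mathrm{Err}_p(n)\le Cn^{-2\alpha/(1-\alpha)}$.
3. If $\omega(u)=O(u^\alpha)$ for some $\alpha>0$, then $\mathrm{Err}_p(n)\le Cn^{-c}$.

The first rate is optimal up to the value of $c$, and the exponent in the second is optimal, already for $|Y_0^n-Y_0|$.

The upper bound in part 1 is also a short consequence of [R2]. The main point there is the matching lower bound. We do not treat degenerate $\sigma$ or analyse a particular numerical scheme.

The usual reverse Hölder argument loses integrability, so by itself it does not give sharp bounds in terms of $\omega$. We use it only for lower-order terms. The leading term $\int|Z|^4$ is compared with its analogue for $f=0$, by Theorem 2 and Hardy's inequality. It is then controlled by a stochastic form of the Gagliardo–Nirenberg inequality $\|\nabla u\|_4^2\le C\|u\|_\infty\|D^2u\|_2$.

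## 2. Preliminaries

Write $\rho_t=1+|X_t|$, $\rho^*=\sup_t\rho_t$ and $\sigma_t=\sigma(t,X_t)$.

The letter $\Xi$ denotes a nonnegative random variable with $\|\Xi\|_q\le C_q$ for every finite $q$. It may change from line to line, but it never depends on a time variable or on the index of a partition interval. For example, $\rho^*\le\Xi$.

We use the following standard facts.

**(S1)** There is a unique solution with $Y$ bounded. It satisfies $|Y|\le C$ and $E_t(\int_t^T|Z|^2)^q\le C_q$ for every $q\ge1$. In particular, $\int_0^T|Z|^2\le\Xi$. See [Ko] and [IR, Theorem 2.6].

**(S2)** If $\beta$ is progressive and $|\beta|\le C(1+|Z|)$, the stochastic exponential of $\int\beta\,dW$ defines a probability $\tilde{\mathbb P}$. There is $q<\infty$, depending only on the constants, such that $\tilde E_tU\le C(E_tU^q)^{1/q}$ for all $U\ge0$. This is the reverse Hölder inequality [Ka].

**(S3)** For each $p$ there is $q<\infty$ such that any two systems satisfying (H1)–(H3) obey
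$$
\Big\|\sup|Y-Y'|+\Big(\int_0^T|Z-Z'|^2\Big)^{1/2}\Big\|_p
\le C\Big\||\xi-\xi'|+\int_0^T|f(t,X_t,Y_t,Z_t)-f'(t,X'_t,Y_t,Z_t)|dt\Big\|_q .
$$
This is [IR, Lemma 3.1], applied to the linearised equation for the difference.

**(S4)** Let $A$ be continuous, adapted and nondecreasing on $[a,s]$, with $A_a=0$. If $U\ge0$ and $E_t[A_s-A_t]\le E_tU$ for all $t\in[a,s]$, then $\|A_s\|_p\le p\|U\|_p$ (Garsia's lemma). Also, $\|\sum_iE_{t_i}U_i\|_p\le p\|\sum_iU_i\|_p$ for $U_i\ge0$. See [DM, Chapter VI].

### Reduction to smooth data

It suffices to prove Theorems 1 and 2 when $g\in C_c^\infty$ and $b,\sigma,f$ have been mollified in the space variables.

Indeed, mollification at a small scale preserves (H1)–(H2) with a fixed larger constant. For $g\in C_c^\infty$, the corresponding solutions converge in all the norms of (S3), by SDE stability and (S3). A general $g$ is a limit in $L^2(\operatorname{Law}X_T)$ of functions in $C_c^\infty$ bounded by $K$, so (S3) applies again. Every quantity in Theorem 1 is continuous under these limits. Theorem 2 passes to almost everywhere convergent subsequences.

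**From here to the end of Section 5 the data are smooth in this sense.** No constant will depend on the smoothing.

Let $J=\nabla_{x_0}X$ and $\beta=f_z$, with derivatives of the coefficients evaluated along the solution. By [IR, Theorems 2.8 and 2.9],
$$
d\nabla Y=-(f_xJ+f_y\nabla Y)dt+\sum_k\nabla Z^k(dW^k-\beta^kdt),\qquad Z_t=P_t\sigma_t,\quad P:=\nabla Y\,J^{-1}. \tag{1}
$$
The variables $\sup|\nabla Y|$ and $\int|\nabla Z|^2$ have all moments. Hence the stochastic integrals below are true martingales, and all terms that we absorb are finite. The process $P$ is continuous. By the Markov property, $P_t$ is a Borel function of $X_t$, namely the gradient of the value function.

Let $\sigma^k$ be the columns of $\sigma$. Itô's formula gives $dP=\sum_kQ^kdW^k+F\,dt$, where $Q^k=\nabla Z^kJ^{-1}-P\nabla\sigma^k$ and
$$
F=-\sum_k\beta^kQ^k-f_x-f_yP-P\nabla b-\sum_k(Q^k+\beta^kP)\nabla\sigma^k .
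$$
Let $Q$ be the matrix with rows $Q^k$, and put $\Gamma_t=Q_t\sigma_t$. By ellipticity and (H2),
$$
|P|\le C|Z|,\quad |Q|\le C|\Gamma|,\quad |\beta|\le C(1+|Z|),\quad |F+\beta Q|\le C(1+|Z|^2+|\Gamma|). \tag{2}
$$
If $f=0$, then $|F|\le C(|Z|+|\Gamma|)$.

## 3. The gradient bound

Choose $L$ such that $|f|\le L(1+|Z|^2)$ along the solution. We use the classical test function
$$
\psi(y)=\frac{e^{2L|y|}-1-2L|y|}{2L^2},\qquad \tfrac12\psi''-L|\psi'|=1 .
$$

**Lemma 4.** Put $e_t=E_t\int_t^T|Z_s|^2ds$. Then
$$e_t\le C(V_t+T-t),\qquad V_t\le C\big(e_t+(T-t)^2\big).$$
This lemma does not need smooth data.

*Proof.* Itô's formula for $\psi(Y_s-E_t\xi)$ on $[t,T]$ gives
$$E_t\psi(\xi-E_t\xi)\ge e_t-C(T-t).$$
Since $\psi(y)\le Cy^2$ on bounded sets, the first bound follows.

For the second, $V_t\le E_t|\xi-Y_t|^2\le2e_t+2E_t(\int_t^T|f|)^2$. It remains to note that
$$E_t\Big(\int_t^T|Z|^2\Big)^2=2E_t\int_t^T|Z_s|^2e_s\,ds\le Ce_t .\qquad\square$$

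**Proof of Theorem 2.** The first step adapts the time-averaging argument of [DHB, R1]. Fix $t<T$, and put
$$u=(T-t)/2,\qquad A=\int_t^{t+u}|Z_s|^2ds,\qquad D_s=J_sJ_t^{-1}\sigma_t .$$
Standard SDE estimates give, for $s\ge t$ and $q\ge1$,
$$
E_t\sup_{t\le r\le s}\big(|D_r-\sigma_r|+|\sigma_r-\sigma_t|+|X_r-X_t|\big)^q\le C_q\big(\rho_t\sqrt{s-t}\big)^q. \tag{3}
$$
By (1) and Girsanov's theorem, for $s\ge t$,
$$
Z_t=\tilde E_t\Big[e^{\int_t^sf_y}P_sD_s+\int_t^se^{\int_t^rf_y}f_xD_r\,dr\Big].
$$
Moreover, $|P_sD_s|\le|Z_s|(1+C|D_s-\sigma_s|)$. Average over $s\in[t,t+u]$. With suprema taken over that interval, we get
$$
|Z_t|\le \frac C{\sqrt u}\tilde E_t\big[\sqrt A\,(1+\sup|D_s-\sigma_s|)\big]+C\tilde E_t\big[(1+A)\sup|D_s|\big].
$$
By (S1), (S2) and (3),
$$
|Z_t|\le Cu^{-1/2}\,\tilde E_t\sqrt A+C\rho_t . \tag{4}
$$
Since $\tilde E_t\sqrt A\le C$ and $Z$ is continuous, almost surely for all $t<T$,
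$$
|Z_t|+|\beta_t|\le C\big((T-t)^{-1/2}+\rho_t\big). \tag{5}
$$

On $\{\rho_t>u^{-1/2}\}$ this already proves the theorem. On the complementary event, let
$$\tau=\inf\{s\ge t:|X_s-X_t|\ge\rho_t\}\wedge(t+u).$$
By (5), $\int_t^\tau|\beta|^2\le C$. The Girsanov density over $[t,\tau]$ therefore has conditional second moment at most $C$. The variable $\sqrt A\,1_{\{\tau=t+u\}}$ is $\mathcal F_\tau$-measurable, so Cauchy–Schwarz gives
$$\tilde E_t\big[\sqrt A\,1_{\{\tau=t+u\}}\big]\le C\sqrt{e_t}.$$
With $q$ from (S2), Markov's inequality and (3) give
$$\tilde E_t\big[\sqrt A\,1_{\{\tau<t+u\}}\big]\le C\,\mathbb P(\tau<t+u\,|\,\mathcal F_t)^{1/(2q)}\le C\sqrt u .$$
Insert these two bounds in (4) and apply Lemma 4. $\square$

## 4. The second-order energy

**Lemma 5.** For $0\le t\le s\le T$,
$$
|Z_t|^2+E_t\int_t^s|\Gamma|^2\le CE_t\Big[|Z_s|^2+\int_t^s|Z|^4+\Xi\Big], \tag{6}
$$
$$
E_t\Big[|Z_s|^2+\int_t^s|Z|^4\Big]\le C|Z_t|^2+CE_t\Big[\int_t^s|\Gamma|^2+\Xi\Big]. \tag{7}
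$$
If $f=0$, the term $\int|Z|^4$ can be omitted from (6).

*Proof.* We first replace $\sigma_t$ by a comparable Itô process. Extend $\sigma$ constantly in time outside $[0,T]$. For a smooth probability density $j$ supported in the unit ball of $\mathbb R^{1+m}$, set
$$
\tilde\sigma(t,x)=\iint\sigma\Big(t-\frac{\varepsilon^2r}{1+|x|^2},\,x-\varepsilon y\Big)j(r,y)\,dr\,dy,\qquad\varepsilon=\frac1{6K^2}.
$$
Then $|\tilde\sigma-\sigma|\le1/(2K)$. After a change of variables, all derivatives fall on the kernel. So $\tilde\sigma$ is smooth, and its derivatives have polynomial bounds depending only on the constants.

Hence $\Sigma_t=\tilde\sigma(t,X_t)$ is an Itô process, and $\Sigma$ and its coefficients are bounded by $\Xi$. For every row vector $v$,
$$\tfrac12|v\sigma_t|\le|v\Sigma_t|\le\tfrac32|v\sigma_t| .$$

Put $G=P\Sigma$, so that $\frac12|Z|\le|G|\le\frac32|Z|$. By (2), its diffusion coefficient $\Lambda$ and its drift $b^G$ satisfy
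$$
|\Lambda-Q\Sigma|\le\Xi|Z|,\qquad |b^G|\le C|Z||\Gamma|+\Xi(1+|Z|^2+|\Gamma|).
$$
The drift of $|G|^2$ is $\mathcal D=|\Lambda|^2+2G\cdot b^G$. Young's inequality gives
$$
c|\Gamma|^2-C|Z|^4-\Xi(1+|Z|^2)\le\mathcal D\le C|\Gamma|^2+C|Z|^2|\Gamma|+\Xi(1+|Z|^3).
$$
If $f=0$, then $|b^G|\le\Xi(|Z|+|\Gamma|)$, and the term $C|Z|^4$ is absent. By (S1), $\Xi\int_0^T(1+|Z|^2)$ is again of type $\Xi$. The lower bound on $\mathcal D$ therefore proves (6), including the case $f=0$.

For (7), choose a constant $c_0$ such that $1\le c_0-\psi(Y)\le C$. The process $c_0-\psi(Y)$ has drift at most $C-|Z|^2$, and its diffusion coefficient is bounded by $C|Z|$. So the drift of $(c_0-\psi(Y))|G|^2$ is at most
$$
-\tfrac14|Z|^4+C|\Gamma|^2+C|Z|^2|\Gamma|+\Xi(1+|Z|^3)
\le-\tfrac18|Z|^4+C|\Gamma|^2+\Xi(1+|Z|^2).
$$
Integrating over $[t,s]$ and taking $E_t$ proves (7). $\square$

For $0<u\le T$, define
$$\Phi(u)=\int_0^T\min(T-r,u)\,|\Gamma_r|^2dr .$$

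**Proposition 6.** For $p\ge1$ and $0<u\le T$,
$$
\|\Phi(u)\|_p+\Big\|\int_{T-u}^T|Z|^2\Big\|_p+u\sup_{t\le T-u}\big\||Z_t|^2\big\|_p\le C\big(u+\omega_p(u)\big). \tag{8}
$$
Moreover,
$$u+E\Phi(u)\asymp u+\omega(u). \tag{9}$$

*Proof.* Put $s=T-u$. As in [GM], we compare with the zero-driver problem. Let $Z^0$ be its solution, so that $\xi=E\xi+\int_0^TZ^0dW$.

*Times $t\le s$.* Apply to $Z^0$ first (7), then (6) without the quartic term, then Theorem 2. This gives
$$
E_t\int_t^s|Z^0|^4\le CE_t\big[|Z^0_s|^2+\Xi\big]\le CE_t[V_s/u+\Xi].
$$
For $r\le s$ we have $V_r=E_r[V_s+\int_r^s|Z^0|^2]$, and $V_s\le K^2$. By the inequalities of Jensen and Hardy,
$$
\begin{aligned}
E_t\int_t^s\frac{V_r^2}{(T-r)^2}dr
&\le2E_t\Big[\frac{V_s^2}u+\int_t^s\Big(\frac1{s-r}\int_r^s|Z^0|^2\Big)^2dr\Big]\\
&\le E_t\Big[\frac{2K^2V_s}u+8\int_t^s|Z^0|^4\Big].
\end{aligned}
$$
Theorem 2 now yields $E_t[|Z_s|^2+\int_t^s|Z|^4]\le CE_t[V_s/u+\Xi]$. By (6),
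$$
|Z_t|^2+E_t\int_t^s|\Gamma|^2\le CE_t[V_s/u+\Xi]. \tag{10}
$$

*Times $t\ge s$.* Integrate (6) with respect to its upper time over $[t,T]$. For $r\ge s$, (5) gives $(T-r)|Z_r|^4\le(C+u\Xi)|Z_r|^2$. Together with Lemma 4, this shows
$$
E_t\int_t^T\big(|Z_r|^2+(T-r)|\Gamma_r|^2\big)dr\le Ce_t+uE_t\Xi\le CE_t\big[|\xi-E_s\xi|^2+u\Xi\big]. \tag{11}
$$

Since $\|V_s\|_p\le\omega_p(u)$, estimates (10), (11) and Garsia's lemma prove (8).

For the lower bound in (9), use (7) with $t=0$. As $|Z_0|\le C$ by (5),
$$E|Z_r|^2\le C+CE\int_0^r|\Gamma|^2 .$$
Integration over $r\in[T-u,T]$ gives $Ee_{T-u}\le C(u+E\Phi(u))$. Lemma 4 finishes the proof. $\square$

## 5. Proof of Theorem 1

Fix $\pi$. For $r\in[t_i,t_{i+1})$, write $\underline r=t_i$ and $\delta_r=t_{i+1}-r$. Thus $\delta_r\le\min(h,T-r)$. Put
$$
I=\int_0^T\delta_r|\Gamma_r|^2dr,\qquad \ell_r=1+|Z_r|^2+(T-r)|\Gamma_r|^2 .
$$
By (8) with $u=T$, we have $I\le\int_0^T\ell\le\Xi$.

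### Step 0. Freezing the diffusion coefficient

Kolmogorov's criterion and (3) give $|\sigma_r-\sigma_a|^4\le\Xi|r-a|$. Hence, for $0<\varepsilon\le1$,
$$|\sigma_r-\sigma_a|^2\le\varepsilon+\varepsilon^{-1}\Xi|r-a| . \tag{12}$$
Take $\varepsilon=1$, and use ellipticity, (2) and (5). For all $a,r\in[0,T)$ we obtain
$$
|Q_r\sigma_a|^2+(T-r)|F_r\sigma_a|^2\le(C+\Xi|r-a|)|\Gamma_r|^2+\Xi\ell_r, \tag{13}
$$
$$
|\Gamma_r|^2\le C|Q_r\sigma_a|^2+\Xi|r-a|\,|\Gamma_r|^2 . \tag{14}
$$
For (13) we used $|F_r\sigma_a|\le|\beta_r||Q_r\sigma_a|+\Xi(1+|Z_r|^2+|\Gamma_r|)$ and $(T-r)|Z_r|^4\le\Xi|Z_r|^2$.

Let $\hat Z_r=P_r\sigma_{\underline r}$. On each partition interval this is an Itô process, with diffusion coefficient $\hat\Gamma_r=Q_r\sigma_{\underline r}$ and drift $\hat F_r=F_r\sigma_{\underline r}$. Multiplying (13) and (14) by $\delta_r$ and integrating gives
$$
\int_0^T\big(\delta|\hat\Gamma|^2+\delta^2|\hat F|^2\big)\le CI+h\Xi,\qquad I\le C\int_0^T\delta|\hat\Gamma|^2+h\Xi . \tag{15}
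$$

### Step 1. For every partition, $\|\mathcal R(\pi)\|_p\le C(h+\|I\|_p)$

Put $\mathcal A=\int_0^T|\hat Z_r-Z_{\underline r}|^2dr$. The martingale part of $r\mapsto\hat Z_r-Z_{\underline r}$ is an $L^2[0,T]$-valued stochastic integral with quadratic variation $\int\delta|\hat\Gamma|^2$. By Hardy's inequality on each interval, the drift part has squared $L^2[0,T]$-norm at most $4\int\delta^2|\hat F|^2$. The Hilbert-space Burkholder–Davis–Gundy (BDG) inequality and (15) give
$$\|\mathcal A\|_p\le C(h+\|I\|_p). \tag{16}$$
In particular $\mathcal A\le\Xi$.

Next,
$$Z_r-\hat Z_r=(P_r-P_{\underline r})(\sigma_r-\sigma_{\underline r})+P_{\underline r}(\sigma_r-\sigma_{\underline r}).$$
By ellipticity and (12), the first term has squared $L^2[0,T]$-norm at most $C(\varepsilon+h\Xi/\varepsilon)\mathcal A$.

For the second term, put $\chi_r=|\sigma_r-\sigma_{\underline r}|^2/h$ and $M=\int_0^T|P_{\underline r}|^2dr$. Then $M\le C(\mathcal A+\int|Z|^2)\le\Xi$, and $E_{\underline r}\chi_r^{2p}\le C\rho_{\underline r}^{4p}$ by (3). Hölder's inequality gives
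$$
E\Big(\int_0^T|P_{\underline r}|^2\chi_r\,dr\Big)^p\le\big(EM^{2p-1}\big)^{1/2}\Big(E\int_0^T|P_{\underline r}|^2\chi_r^{2p}dr\Big)^{1/2}\le C .
$$
Consequently,
$$
\Big\|\int_0^T|Z-\hat Z|^2\Big\|_p\le C\big(\varepsilon\|I\|_p+h/\varepsilon\big),\qquad0<\varepsilon\le1. \tag{17}
$$

Finally, let $A_i=\int_{t_i}^{t_{i+1}}|Z_r-Z_{t_i}|^2dr$. By Jensen's inequality, $\mathcal R(\pi)\le2\sum_iA_i+2\sum_iE_{t_i}A_i$. The claim follows from (S4), (16) and (17).

### Step 2. For every partition, $EI\le C(h+\mathcal E(\pi))$

On $[t_i,t_{i+1})$ put $U_r=\hat Z_r-\bar Z_i$. Apply Itô's formula to $\delta_r|U_r|^2$, which vanishes at the right endpoint, and sum over $i$. For $0<\eta\le1$ this gives
$$
E\int_0^T\delta|\hat\Gamma|^2\le E\int_0^T\big(|U|^2+2\delta|U||\hat F|\big)\le\frac2\eta E\int_0^T|U|^2+\eta E\int_0^T\delta^2|\hat F|^2 .
$$
Use (15) and fix $\eta$ small. Together with (17), we obtain
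$$
EI\le CE\int_0^T|U|^2+Ch\le C\mathcal E(\pi)+C\varepsilon EI+Ch/\varepsilon .
$$
Now fix $\varepsilon$ small.

### Step 3. The energy does not concentrate just before partition points

The weight $\delta$ vanishes at the right end of every interval. We use the Markov property to remove this defect. Let $w_r=h_i$ on $[t_i,t_{i+1})$ for $i\le N-2$, and let $w_r=T-r$ on the last interval. Put $I^*=\int_0^Tw_r|\Gamma_r|^2dr$, so that $I^*\ge I$.

**Claim.** Suppose $h_i\le\kappa h_{i+1}$ for all $i\le N-2$, where $\kappa\ge1$. Then, with constants depending also on $\kappa$,
$$EI^*\le C(h+EI). \tag{18}$$

We need the Bismut–Elworthy–Li formula. Let $\phi(X_s)\in L^2$, and let $\zeta$ be the integrand in its martingale representation. Put $\sigma^+=\sigma^\top(\sigma\sigma^\top)^{-1}$. Then, for almost every $r<s$,
$$
\zeta_r=E_r[\phi(X_s)H_{r,s}],\qquad H_{r,s}=\frac1{s-r}\int_r^s(dW_q)^\top\sigma_q^+J_qJ_r^{-1}\sigma_r . \tag{19}
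$$
For $\phi\in C_c^\infty$, this follows from Itô's isometry, because $\zeta_q\sigma_q^+J_q$ is a martingale by (1) with $f=0$. The general case follows by density. The matrix $\sigma_q^+\sigma_q$ is an orthogonal projection, and $|\sigma_q^+|\le C$. Hence (3) gives
$$E_rH_{r,s}=0,\qquad E_r|H_{r,s}|^2\le C\big((s-r)^{-1}+\rho_r^2\big). \tag{20}$$

*Proof of the claim.* Fix $i\le N-2$ and $0<\eta\le1/(2\kappa)$. Until $\eta$ is chosen, constants do not depend on it. Put
$$
t=t_{i+1},\quad a=t-\eta^2h_i,\quad s=t+\eta h_i,\quad\gamma=\int_a^s|\Gamma|^2,\quad\mu_i=\int_a^s\ell .
$$
Then $s\le t+h_{i+1}/2$. For $r\in[a,s]$ we have $r-t_i\le2h_i\le4\kappa(T-r)$. In particular, $h_i\gamma\le C\mu_i$.

Let $U_r=P_r\sigma_{t_i}$ on $[a,s]$, and let $B=\int_a^s|F_r\sigma_{t_i}|dr$. By (13) and Cauchy–Schwarz,
$$
\int_a^s|Q_r\sigma_{t_i}|^2dr\le C\gamma+\Xi\mu_i,\qquad B^2\le C\eta\gamma+\Xi\mu_i . \tag{21}
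$$
Let $\zeta$ be the integrand of the martingale $E_rU_s$, $r\in[a,s]$. Comparing it with the Itô decomposition of $U$ gives
$$E\int_a^s|\zeta_r-Q_r\sigma_{t_i}|^2dr\le EB^2. \tag{22}$$

Now $P_s$ is a function of $X_s$, and $\sigma_{t_i}$ is $\mathcal F_a$-measurable. So (19) applies to $U_s$ by linearity. For almost every $r\in[a,t]$, (20) and (21) give
$$
|\zeta_r|^2\le C\Big(\frac1{\eta h_i}+\rho_r^2\Big)E_r|U_s-U_r|^2\le C\Big(\frac1{\eta h_i}+\rho_r^2\Big)E_r[\gamma+\Xi\mu_i].
$$
The interval $[a,t]$ has length $\eta^2h_i$, and $h_i\gamma\le C\mu_i$. Therefore
$$E\int_a^t|\zeta|^2\le C\eta E\gamma+E[\Xi\mu_i].$$
Combining this with (14), (21) and (22), we get
$$E\int_a^t|\Gamma|^2\le C\eta\,E\int_a^s|\Gamma|^2+E[\Xi\mu_i].$$
Fix $\eta$ so that $C\eta\le1/2$. Then
$$E\int_a^t|\Gamma|^2\le E\int_t^s|\Gamma|^2+E[\Xi\mu_i].$$

On $[t_i,a]\cup[t,s]$ we have $\delta_r\ge ch_i$. Hence
$$
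h_iE\int_{t_i}^{t_{i+1}}|\Gamma|^2\le CE\int_{t_i}^{t_{i+2}}\delta|\Gamma|^2+hE[\Xi\mu_i].
$$
Sum over $i\le N-2$, using $\sum_i\mu_i\le2\int_0^T\ell\le\Xi$. On the last interval $w=\delta$. This proves (18). $\square$

### Step 4. Conclusion

*Part 1.* Since $I\le\Phi(h)$, Step 1 and (8) give the bound on $\mathcal R(\pi)$.

For the increments of $Y$, put $S_i=\int_{t_i}^{t_{i+1}}|Z|^2$. Splitting this integral at $T-h$ and using (8) gives $\|S_i\|_p\le C(h+\omega_p(h))$. The BSDE and the BDG inequality give
$$
\Big\|\sup_{t_i\le t\le t_{i+1}}|Y_t-Y_{t_i}|^2\Big\|_p\le C\big(h^2+\|S_i\|_p+\|S_i\|_{2p}^2\big).
$$
Since $|\xi|\le K$, we have $\omega_{2p}(h)^2\le4K^2\omega_p(h)$. Part 1 follows.

*Part 2.* If $h_i\le\kappa h_{i+1}$ for all $i$, Steps 1–3 show that
$$h+\mathcal E(\pi)\asymp h+EI^*. \tag{23}$$
For a uniform partition, $I^*=\Phi(h)$. Now apply (9).

*Part 3.* For $\pi_N^\theta$ we have $h\asymp1/N$ and $h_i\le Ch_{i+1}$. The last step is $\tau=TN^{-1/\theta}\le T/2$. On all other intervals, $w_r\asymp N^{-1}(T-r)^{1-\theta}$. Direct integration, separately for $T-r\le\tau$ and $T-r>\tau$, shows that
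$$w_r\asymp\frac1N\int_\tau^T\min(T-r,u)\frac{du}{u^{1+\theta}} .$$
Hence, pathwise,
$$I^*\asymp\frac1N\int_\tau^T\Phi(u)\frac{du}{u^{1+\theta}} .$$
Since $\int_0^Tu^{-\theta}du<\infty$, (9) and (23) give the equivalence. The $L^p$ upper bound follows from Step 1, (8) and Minkowski's inequality. $\square$

## 6. Proof of Theorem 3

The data are now general again. The truncated drivers satisfy (H2) with the same constant $K$.

### Upper bounds

By (S3), for some finite $q$,
$$\mathrm{Err}_p(n)\le C\|R_n\|_q,\qquad R_n=\int_0^T|Z_t|^21_{\{|Z_t|>n\}}dt .$$
The Itô process $\log(1+|X_t|^2)$ has bounded coefficients. Therefore
$$\mathbb P(\rho^*>x)\le Ce^{-c(\log x)^2},\qquad x\ge1. \tag{24}$$

Let $g$ be $\alpha$-Hölder with $0<\alpha\le1$. By (3), $V_t\le C\rho_t^2(T-t)^\alpha$. Theorem 2 gives
$$|Z_t|\le C\rho^*(T-t)^{(\alpha-1)/2}.$$
If $\alpha=1$, then $R_n\le\Xi\,1_{\{\rho^*>cn\}}$, and (24) proves part 1. If $\alpha<1$, then $|Z_t|>n$ forces $T-t<(C\rho^*/n)^{2/(1-\alpha)}$. Integration gives $R_n\le\Xi\,n^{-2\alpha/(1-\alpha)}$, which proves part 2.

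For general $g$, Theorem 2 and $V_t\le K^2$ give
$$R_n\le\int_{T-u}^T|Z|^2+\Xi\,1_{\{\rho^*>cn\}},\qquad u=\min(T,Cn^{-2}).$$
By Lemma 4 and (S4), the integral has $L^q$-norm at most $C(u+\omega_q(u))\le C(u+\omega(u)^{1/q})$. This proves part 3.

### Lower bounds

Take $m=d=1$, $x_0=0$ and $f=z^2/2$. Then $e^{Y_0}=Ee^\xi$, and Itô's formula gives
$$e^{Y_0}-e^{Y^n_0}=\frac12E\int_0^Te^{Y^n_t}\big(|Z^n_t|^2-|\varphi_n(Z^n_t)|^2\big)dt .$$
The integrand is nonnegative, and $Y^n$ is bounded uniformly in $n$. Restrict the integral to $[T-u,T]$ and condition on $\mathcal F_{T-u}$. Using $|\varphi_n|\le2n$ and Lemma 4 for $(Y^n,Z^n)$, we obtain
$$Y_0-Y_0^n\ge c\,E\big[(V_{T-u}-Cn^2u)^+\big],\qquad0<u\le T. \tag{25}$$

*Hölder data.* Let $X=W$ and $g(x)=\sum_{k\ge0}2^{-k\alpha}\cos(2^kx)$. This function is bounded and $\alpha$-Hölder. For small $u$, the density of $W_{T-u}$ is bounded below on $[0,2\pi]$. By Parseval's identity,
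$$
EV_{T-u}\ge c\int_0^{2\pi}\operatorname{Var}\big(g(x+W_u)\big)dx=c\pi\sum_{k\ge0}4^{-k\alpha}\big(1-e^{-4^ku}\big)\ge c'u^\alpha .
$$
In (25), take $u=\varepsilon n^{-2/(1-\alpha)}$ with a small fixed $\varepsilon$. This gives
$$Y_0-Y_0^n\ge cn^{-2\alpha/(1-\alpha)} .$$

*Lipschitz data.* Let $b(x)=x/2$, $\sigma(x)=\sqrt{1+x^2}$ and $g=\sin$, so that $X=\sinh W$. These data satisfy the hypotheses of [IR, Theorem 6.2].

Let $\mathcal N$ be a standard normal variable. Suppose that $\lambda:=\sqrt u\cosh y$ lies in $[1,2]$. The addition formula gives, uniformly in such $y$,
$$\sinh(y+\sqrt u\,\mathcal N)=\sinh y+\lambda\mathcal N+O(\sqrt u)\quad\text{in }L^2 .$$
By periodicity and compactness, $\operatorname{Var}(\sin(a+\lambda\mathcal N))$ is bounded away from zero for $a\in\mathbb R$ and $\lambda\in[1,2]$. Thus, for small $u$,
$$V_{T-u}\ge c\quad\text{on the event }\{1\le\sqrt u\cosh W_{T-u}\le2\}.$$

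Take $u=\varepsilon n^{-2}$ with a small fixed $\varepsilon$. The event occurs whenever $W_{T-u}$ lies in a certain interval of length at least $\log2$, located at $\log n+O(1)$. Its probability is therefore at least $ce^{-C(\log n)^2}$. By (25),
$$Y_0-Y_0^n\ge ce^{-C(\log n)^2}.\qquad\square$$

## References

- **[CR]** J.-F. Chassagneux, A. Richou, *Numerical simulation of quadratic BSDEs*, Ann. Appl. Probab. 26 (2016), 262–304.
- **[DHB]** F. Delbaen, Y. Hu, X. Bao, *Backward SDEs with superquadratic growth*, Probab. Theory Related Fields 150 (2011).
- **[DM]** C. Dellacherie, P.-A. Meyer, *Probabilities and Potential B*, North-Holland, 1982.
- **[GG]** C. Geiss, S. Geiss, *On approximation of a class of stochastic integrals and interpolation*, Stoch. Stoch. Rep. 76 (2004).
- **[GGG]** C. Geiss, S. Geiss, E. Gobet, *Generalized fractional smoothness and $L_p$-variation of BSDEs with non-Lipschitz terminal condition*, Stochastic Process. Appl. 122 (2012); arXiv:1103.0371.
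- **[GH]** S. Geiss, M. Hujo, *Interpolation and approximation in $L_2(\gamma)$*, J. Approx. Theory 144 (2007).
- **[GM]** E. Gobet, A. Makhlouf, *$L_2$-time regularity of BSDEs with irregular terminal functions*, Stochastic Process. Appl. 120 (2010).
- **[GY]** S. Geiss, J. Ylinen, *Decoupling on the Wiener space, related Besov spaces, and applications to BSDEs*, arXiv:1409.5322.
- **[ILM]** P. Imkeller, R. Likibi Pellat, O. Menoukeu-Pamen, *Differentiability of quadratic forward-backward SDEs with rough drift*, arXiv:2210.05622.
- **[IR]** P. Imkeller, G. dos Reis, *Path regularity and explicit convergence rate for BSDE with truncated quadratic growth*, Stochastic Process. Appl. 120 (2010); arXiv:0905.0788. Numbering refers to the arXiv version.
- **[Ka]** N. Kazamaki, *Continuous Exponential Martingales and BMO*, Lecture Notes in Math. 1579, Springer, 1994.
- **[Ko]** M. Kobylanski, *Backward stochastic differential equations and partial differential equations with quadratic growth*, Ann. Probab. 28 (2000).
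- **[R1]** A. Richou, *Numerical simulation of BSDEs with drivers of quadratic growth*, Ann. Appl. Probab. 21 (2011), 1933–1964.
- **[R2]** A. Richou, *Markovian quadratic and superquadratic BSDEs with an unbounded terminal condition*, Stochastic Process. Appl. 122 (2012); arXiv:1111.5137.
- **[T]** P. Turkedjiev, *Two algorithms for the discrete time approximation of Markovian backward stochastic differential equations under local conditions*, Electron. J. Probab. 20 (2015); arXiv:1309.4378.
- **[Z]** J. Zhang, *A numerical scheme for BSDEs*, Ann. Appl. Probab. 14 (2004).
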